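\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\calF}{{\mathcal F}}
\DeclareMathOperator{\supp}{supp}

\title[Structural stability of diagonal actions]{Structural stability of diagonal actions and secondary polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A diagonal action of $\RR^k$ on $\RR^n$ is hyperbolic when any $k$ or fewer of its weights are linearly independent.
Hyperbolic linear flows are structurally stable.
We show that hyperbolic actions need not be once $k\geq 3$ and $n\geq k+3$, and that they may have uncountably many topological types.
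We determine which diagonal actions are structurally stable, for all $k\geq2$ and all $n$.
These form an open dense set, and for $k\geq 3$ they are classified up to orbit equivalence by the regular subdivisions of their weights.
\end{abstract}

\maketitle

\section*{Introduction}

The qualitative theory of differential equations begins with the fact that a hyperbolic linear flow is structurally stable, with a phase portrait determined by the number of its contracting directions.
It is natural to ask what replaces this for $k$ commuting flows.
The basic example is the diagonal action of $\RR^k$ on $\RR^n$ with weights $a_1,\dotsc,a_n\in\RR^k$,
\[
   t.x\ =\ (e^{a_1\cdot t}x_1,\dotsc,e^{a_n\cdot t}x_n)\,.
\]
In the absence of resonances, a generic such action is the local model for every smooth action with that linear part~\cite{Chaperon,DR}.
Two actions are \emph{orbit equivalent} if a homeomorphism of $\RR^n$ carries the orbits of one onto the orbits of the other.
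A linear action is \emph{structurally stable} if it is orbit equivalent to all nearby linear actions.

The problem of finding and classifying the structurally stable actions goes back to Camacho~\cite{Camacho}, who introduced hyperbolicity for abelian actions.
Kuiper~\cite{Kuiper} studied the topology of hyperbolic singularities for $k=2$, and Camacho, Kuiper, and Palis~\cite{CKP} found topological moduli for holomorphic flows.
At the other extreme, the case $k=n-1$ belongs to the theory of integrable $1$-forms~\cite{CLN,LinsNeto}, and $k=n$ is treated in~\cite{AM,ZM}.
We know of no earlier stability criterion or classification in the range $3\leq k\leq n-2$.
Our aim is to give both for diagonal actions; they are stated in Theorem~\ref{Th:main}.

The answer is expressed through the regular subdivisions of the weights~\cite{DLRS,GKZ}.
A diagonal action with $k\geq 2$ is structurally stable exactly when it is hyperbolic and, in each regular subdivision, the spaces of linear relations on the different cells are independent.
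For $k\geq3$, two stable actions are orbit equivalent exactly when they have the same regular subdivisions, up to relabeling.
The independence condition is automatic if $k=2$ or $n\leq k+2$, so it is invisible in the cases listed above.
For all other $k$ and $n$ it fails for some hyperbolic action (Proposition~\ref{P:range}).
Hyperbolic actions of $\RR^3$ on $\RR^8$ even have uncountably many topological types (Theorem~\ref{Th:moduli}).

Subdivisions enter because the orbit space is not Hausdorff.
Its Hausdorff open subsets include real moment-angle manifolds and are well studied~\cite{Panov}.
As for foliations of the plane~\cite{HR}, our invariants come from the orbits that cannot be separated.
The orbit closures in the nonnegative orthant are translates of an irrational toric variety.
When the weights lie on an affine hyperplane, Postinghel, Sottile, and Villamizar~\cite{PSV} described the limits of these translates by regular subdivisions, and Pir and Sottile~\cite{PS} showed that the space of limits is homeomorphic to the secondary polytope.
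Both results extend work of Kapranov, Sturmfels, and Zelevinsky~\cite{KSZ} on integer weights.
We need versions for arbitrary weights, which we prove.
They present the orthant as a quotient of a product of two polyhedra, and on that product orbit equivalences may be built by Alexander's trick.

We treat real weights only.
For $k\geq3$, two pairs of nonreal weights already prevent stability, except in small dimensions (Remark~\ref{R:complex}).
We do not settle the case of one nonreal pair, or that of actions which are not semisimple.

Section~\ref{S:diagonal} reviews regular subdivisions and introduces the independence condition.
Section~\ref{S:limits} describes the limits of orbits.
We construct orbit equivalences in Section~\ref{S:construct} and obstructions to them in Section~\ref{S:invariants}.
These are combined in Section~\ref{S:stability}.

\section{Diagonal Actions and Regular Subdivisions}\label{S:diagonal}

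For background on subdivisions of vector configurations, see~\cite{DLRS}.
Let $A=(a_1,\dotsc,a_n)$ be a list of vectors in $\RR^k$.
We also write $A$ for the map $x\mapsto\sum x_ia_i$, and call the elements of its kernel \emph{relations}.
Let $O\subset\RR^n$ be the nonnegative orthant.
For $F\subset[n]:=\{1,\dotsc,n\}$, let $O_F$ be the set of points of $O$ with support $F$, let $R_F$ be the space of relations supported in $F$, and let $C_F$ be the cone generated by $\{a_i\mid i\in F\}$.
Set $C:=C_{[n]}$.
We write $X^\circ$ and $\partial X$ for the relative interior and relative boundary of a polyhedron $X$.
Objects attached to a second configuration $A'$ carry a prime.

For $w\in\RR^n$, let $Y_F(w)\subset O_F$ be the orbit of the point with coordinates $e^{-w_i}$ for $i\in F$.
Then $Y_F(w)=Y_F(\tilde w)$ if and only if $w-\tilde w$ is orthogonal to $R_F$.
The orbit space of $O_F$ is thus the dual space $R_F^*$.

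The function $H_w(x):=\sum x_i(\log x_i-1+w_i)$ is strictly convex and proper on $O$, and its slope in $x_i$ at $x_i=0$ is $-\infty$.
On any nonempty polyhedron in $O$ it therefore has a unique minimizer, whose support is as large as possible.
Lagrange multipliers now give a form of Birch's Theorem~\cite{Birch}.

\begin{proposition}[Birch]\label{P:Birch}
For $u\in C_F^\circ$, there is exactly one $x\in Y_F(w)$ with $Ax=u$.
It minimizes $H_w$ on $\{x\in O\mid Ax=u,\ \supp x\subset F\}$.
\end{proposition}

A vector $v\in\RR^n$ of heights is \emph{admissible} if the polyhedron
\[
   \Pi_v\ :=\ \{t\in\RR^k\mid a_i\cdot t\leq v_i\ \mbox{ for all }i\}
\]
is nonempty.
By Farkas' Lemma, this means that $\xi\cdot v\geq0$ for all nonnegative relations $\xi$.
A point $t\in\Pi_v$ is a \emph{witness} for the \emph{cell} $\{i\mid a_i\cdot t=v_i\}$, and the set $S(v)$ of cells is a \emph{regular subdivision}.
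The cones $C_F$ for $F\in S(v)$ form the normal fan of $\Pi_v$, so their relative interiors partition $C$.
The cells of $S(0)$ are the \emph{faces} of $A$, and $S(0)$ is the only regular subdivision having $[n]$ as a cell.

For $u\in C$, set $Q_u:=\{x\in O\mid Ax=u\}$, and let $Q_u^v$ be its face where $v\cdot x$ is minimal.
On $Q_u$ we have $v\cdot x-t\cdot u=\sum(v_i-a_i\cdot t)x_i$.
Hence, if $F\in S(v)$ and $u\in C_F$, then
\begin{equation}\label{Eq:slack}
   Q_u^v\ =\ \{x\in Q_u\mid \supp x\subset F\}\,.
\end{equation}

A family $\calF$ of subsets of $[n]$ is \emph{coherent} if it is contained in some $S(v)$.
The regular subdivisions are the maximal coherent families, and a family with one member is always coherent.
A family of subsets of $G\subset[n]$ is coherent for $A$ if and only if it is coherent for the subconfiguration $A|_G$, as the other heights may be taken to be large.

The configuration $A$, or its action, is \emph{hyperbolic} if $R_F=0$ whenever $|F|\leq k$.
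We call it \emph{transverse} if it is hyperbolic and the sum $\sum_{F\in\calF}R_F$ is direct for every coherent family $\calF$.
Both properties pass to subconfigurations.

Suppose that $A$ is hyperbolic and $k\geq2$.
Then each $C_F$ is either pointed or equal to $\RR^k$.
Let $V(F)$ be the set of $i\in F$ for which $a_i$ spans an extreme ray of $C_F$.
A hyperplane contains fewer than $k$ weights, so every proper face of $C_F$ contains only linearly independent weights.
Thus if $j\in F\smallsetminus V(F)$, then $C_F$ has dimension $k$ and $a_j$ lies in its interior.
If $t$ witnesses a cell of $S(v)$ whose cone is $C_F$, it follows that
\begin{equation}\label{Eq:unique}
   a_j\cdot\tilde t\ <\ a_j\cdot t\qquad\mbox{for all }\ \tilde t\in\Pi_v\smallsetminus\{t\}\,.
\end{equation}
In particular, $j$ lies in no other cell of $S(v)$.

\begin{example}\label{Ex:prism}
Let $a_1,\dotsc,a_6$ be the columns of
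\[
  \begin{pmatrix}1&0&0&2&1&1\\0&1&0&1&2&1\\0&0&1&1&1&2\end{pmatrix}.
\]
These two nested triangles are the standard source of nonregular triangulations~\cite{DLRS}.
No maximal minor vanishes, so $A$ is hyperbolic.
For $v=(1,1,1,0,0,0)$, the point $(1,1,-3)$ and its permutations witness the cells $\{1,2,4,5\}$, $\{2,3,5,6\}$, and $\{1,3,4,6\}$.
These cells carry the relations
\[
  a_4-a_1=a_5-a_2\,,\qquad a_5-a_2=a_6-a_3\,,\qquad a_6-a_3=a_4-a_1\,,
\]
whose sum is zero.
Thus $A$ is not transverse.\hfill$\diamond$
\end{example}

\begin{example}\label{Ex:lift}
Let $A$ be a hyperbolic configuration spanning $\RR^3$ and let $k>3$.
Its \emph{lift} to $\RR^k$ consists of vectors $(a_i,c_i)$, with $c_i\in\RR^{k-3}$ generic, and the last $k-3$ standard basis vectors, which we index by a set $N$.
Each maximal minor is a nonzero polynomial in the $c_i$, so the lift is hyperbolic.
Forgetting the coordinates in $N$ identifies its relations with those of $A$, and identifies those supported in $F\cup N$ with $R_F$.
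If $\calF$ is coherent for $A$, then $\{F\cup N\mid F\in\calF\}$ is coherent for the lift, as we may extend heights and witnesses by zero.\hfill$\diamond$
\end{example}

\begin{proposition}\label{P:range}
Let $k\geq2$.
Every hyperbolic configuration of $n$ vectors in $\RR^k$ is transverse if and only if $k=2$ or $n\leq k+2$.
\end{proposition}

\begin{proof}
Distinct cells have distinct witnesses, so they share fewer than $k$ elements.
If $n\leq k+2$, then at most one cell of a subdivision has more than $k$ elements, so at most one of the spaces $R_F$ is nonzero.

Let $k=2$ and suppose that $\sum_{F\in\calF}\omega_F=0$ with $\calF$ coherent and $\omega_F\in R_F$.
A nonzero $\omega_F$ has at least three nonzero coordinates, one of which is outside $V(F)$.
That index lies in no other cell, which is a contradiction.

In the remaining cases, lift Example~\ref{Ex:prism} to $\RR^k$ and append generic vectors.
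\end{proof}

\section{Limits of Orbits}\label{S:limits}

In this section $A$ is arbitrary.
For weights on an affine hyperplane, the description of limits below is that of~\cite{PSV}, and the homeomorphism type of the space of limits is the main result of~\cite{PS}.

\subsection{Complexes of orbits}
For admissible $v$ and any $w\in\RR^n$, set
\[
   Z(v,w)\ :=\ \bigcup_{F\in S(v)}Y_F(w)\,.
\]
By Proposition~\ref{P:Birch} and~\eqref{Eq:slack}, $A$ maps $Z(v,w)$ bijectively to $C$, and the inverse $s_{v,w}\colon C\to O$ sends $u$ to the minimizer of $H_w$ on $Q_u^v$.

A \emph{circuit} is a nonzero relation with minimal support.
Up to scaling there are finitely many.
Every nonzero relation $\rho$ is a sum of circuits whose nonzero coordinates have the same signs as those of $\rho$~\cite{Rockafellar}.
Write $\xi=\xi^+-\xi^-$ for the decomposition into positive and negative parts.
In monomials, we set $0^0=1$.

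\begin{lemma}\label{L:equations}
A point $x\in O$ lies in $Z(v,w)$ if and only if, for every circuit $\xi$,
\begin{equation}\label{Eq:binomial}
  x^{\xi^+}=0\ \mbox{ if }\ \xi\cdot v>0\,,\qquad\mbox{and}\qquad
  x^{\xi^+}=e^{-\xi\cdot w}x^{\xi^-}\ \mbox{ if }\ \xi\cdot v=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in Y_F(w)$, where $t$ witnesses $F\in S(v)$.
We have $\xi\cdot v=\sum\xi_i(v_i-a_i\cdot t)$.
If $\supp\xi^+\subset F$, then $\xi\cdot v\leq0$, with equality only if $\supp\xi^-\subset F$.
This gives the first equation.
Applied to both $\xi$ and $-\xi$, it shows that when $\xi\cdot v=0$, either both sides of the second equation vanish or $\xi\in R_F$.
In each case that equation holds.

Conversely, let $x$ satisfy~\eqref{Eq:binomial}, and suppose that $y:=s_{v,w}(Ax)$ differs from $x$.
There is a circuit $\xi$ with $x_i>y_i$ on $\supp\xi^+$ and $y_i>x_i$ on $\supp\xi^-$, so that
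\[
   x^{\xi^+}y^{\xi^-}\ >\ y^{\xi^+}x^{\xi^-}\,.
\]
The first equation, for $x$ and $\xi$ and for $y$ and $-\xi$, forces $\xi\cdot v=0$.
The second equation, for $x$ and for $y$, then contradicts this inequality.
\end{proof}

Let $\Delta$ be the set of maps $s_{v,w}$, with the topology of uniform convergence on compact sets.
Let $\Delta^\circ$ be the subset of maps $s_{0,w}$.

\begin{lemma}\label{L:compact}
Every $s\in\Delta$ is continuous, and $\Delta^\circ$ is dense in $\Delta$.
A sequence in $\Delta$ whose images all meet some bounded set has a subsequence that converges in $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $v$ is admissible and that $w_m$ is a sequence such that, for every circuit $\xi$,
\begin{equation}\label{Eq:rates}
  \xi\cdot w_m\to\infty\ \mbox{ if }\ \xi\cdot v>0\,,\qquad\mbox{and}\qquad
  \xi\cdot w_m\to\xi\cdot w\ \mbox{ if }\ \xi\cdot v=0\,.
\end{equation}
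Let $u_m\to u$ in $C$ and set $x_m:=s_{0,w_m}(u_m)$.
Then $x_m^{\xi^+}=e^{-\xi\cdot w_m}x_m^{\xi^-}$ for all circuits.
In particular, $x_m^\xi$ is bounded for every nonnegative circuit $\xi$.
If $|x_m|\to\infty$ along a subsequence, then $x_m/|x_m|$ accumulates at a nonzero nonnegative relation.
Its support contains that of a nonnegative circuit $\xi$, for which $x_m^\xi$ is unbounded.
Thus $x_m$ is bounded.

Every accumulation point $x$ of $x_m$ satisfies~\eqref{Eq:binomial} and $Ax=u$, so $x_m\to s_{v,w}(u)$.
As this holds for every sequence $u_m\to u$, the map $s_{v,w}$ is continuous and $s_{0,w_m}\to s_{v,w}$ uniformly on compact sets.
Taking $w_m=w+mv$ proves the first statement.

By density, it suffices to prove the second statement for a sequence $s_{0,w_m}$.
Pass to a subsequence on which $\xi\cdot w_m$ has a limit in $[-\infty,\infty]$ for each circuit $\xi$.
Let $L$ be the span of the circuits for which this limit is finite.
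The orthogonal projections of $w_m$ to $L$ converge to some $w$.
Let $v$ be the projection of $w_m$ to $L^\perp$ for one sufficiently large $m$.
Then~\eqref{Eq:rates} holds.
For a nonnegative circuit $\xi$, the monomial $x^\xi$ equals $e^{-\xi\cdot w_m}$ on $Z(0,w_m)$, and these values are bounded by hypothesis.
Thus $\xi\cdot v\geq0$, and $v$ is admissible.
\end{proof}

In particular, $Z(0,w)$ is the closure of the orbit $Y_{[n]}(w)=s_{0,w}(C^\circ)$.

\subsection{The secondary polyhedron}
For $F\subset[n]$, set $u_F:=\sum_{i\in F}a_i$.
Define
\[
   P\ :=\ \sum_{F\subset[n]}Q_{u_F}\qquad\mbox{and}\qquad
   \Phi\ \colon\ \Delta\ \ni\ s\ \longmapsto\ \sum_{F\subset[n]}s(u_F)\ \in\ P\,.
\]
This Minkowski sum of fibers, as in~\cite{BS}, is a secondary polyhedron of $A$~\cite{BGS}.
It lies in $O$, spans a translate of $\ker A$, and has recession cone $O\cap\ker A$.
Its faces are the sums $P^v:=\sum_F Q^v_{u_F}$ for admissible $v$.

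\begin{theorem}\label{Th:secondary}
The map $\Phi\colon\Delta\to P$ is a homeomorphism with $\Phi(\Delta^\circ)=P^\circ$.
We have $\dim P^v=\dim\sum_{F\in S(v)}R_F$, and $P^v\subset P^{\tilde v}$ if and only if every cell of $S(v)$ is contained in a cell of $S(\tilde v)$.
\end{theorem}

\begin{proof}
Given $v$, let $G(F)$ be the cell of $S(v)$ with $u_F\in C_{G(F)}^\circ$.
Then $G(F)=F$ exactly when $F\in S(v)$.
By~\eqref{Eq:slack}, $Q^v_{u_F}$ spans a translate of $R_{G(F)}$, and its relative interior consists of its points with support $G(F)$.
This gives the dimension of $P^v$.
The inclusion $P^v\subset P^{\tilde v}$ is equivalent to the inclusions of all the summands, and by~\eqref{Eq:slack} these are equivalent to the stated condition on cells.

For $p\in P$, let $D_p$ be the polyhedron of tuples $(x^F)$ with $x^F\in Q_{u_F}$ and $\sum x^F=p$.
If $p\in P^v$, then every such tuple has $x^F\in Q^v_{u_F}$ for all $F$.

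Suppose that $p=\Phi(s)$, where $s=s_{v,w}$.
The tuple $(s(u_F))$ minimizes each term of
\[
   \sum_F H_w(x^F)\ =\ \sum_F H_0(x^F)+w\cdot p
\]
on $D_p$.
It is therefore the unique minimizer of $\sum H_0(x^F)$ on $D_p$, and is determined by $p$.
It in turn determines $s$: a set $F$ is a cell exactly when $s(u_F)$ has support $F$, and then $Y_F(w)$ is the orbit of $s(u_F)$.
Thus $\Phi$ is injective.

Now let $p$ be any point in the relative interior of $P^v$.
Relative interiors are additive, so some tuple in $D_p$ has $\supp x^F=G(F)$ for all $F$.
The minimizer of $\sum H_0(x^F)$ on $D_p$ then has these supports.
There are Lagrange multipliers $t_F\in\RR^k$ and $w\in\RR^n$ with $\log x^F_i=a_i\cdot t_F-w_i$ for $i\in G(F)$.
Hence $x^F=s_{v,w}(u_F)$ and $p=\Phi(s_{v,w})$.
Thus $\Phi$ is surjective.
As $\Phi(s_{v,w})$ always lies in the relative interior of $P^v$, we also get $\Phi(\Delta^\circ)=P^\circ$.

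Finally, $\Phi$ is continuous.
It is proper by Lemma~\ref{L:compact}, since $0\leq s(u_F)\leq\Phi(s)$ in each coordinate.
\end{proof}

For $p\in P$, write $s_p:=\Phi^{-1}(p)$ and $Z_p:=s_p(C)$.
Define $E\colon P\times C\to O$ by $E(p,u):=s_p(u)$.
Finitely many orbits are \emph{inseparable} if any invariant open neighborhoods of them have a common point.

\begin{corollary}\label{C:limits}
The following statements hold.
\begin{enumerate}
\item The map $E$ is continuous, proper, and surjective.
  The preimage of $O^\circ$ is $P^\circ\times C^\circ$, and $E$ is injective there.
\item We have $p_m\to p$ in $P$ if and only if every invariant open subset of $O$ that meets $Z_p$ meets $Z_{p_m}$ for all large $m$.
\item Finitely many orbits in $O$ are inseparable if and only if they lie in a common $Z_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Properness follows from Lemma~\ref{L:compact} and the identity $AE(p,u)=u$.
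The statement about $O^\circ$ follows from $\Phi(\Delta^\circ)=P^\circ$ and Proposition~\ref{P:Birch}.
The image is closed and contains $O^\circ$, so it is $O$.

(2) The sets $Z_{p_m}$ are invariant, and the orbits meeting an open set form an open set.
The condition therefore says that each point of $Z_p$ is a limit of points $x_m\in Z_{p_m}$.
This holds when $p_m\to p$.
Conversely, if it holds, then by Lemma~\ref{L:compact} each subsequence of $p_m$ has an accumulation point $q$, and $Z_p\subset Z_q$.
Both sets map bijectively to $C$, so $q=p$.

(3) Any $p$ is a limit of points $p_m\in P^\circ$, and each $Z_{p_m}$ is the closure of a single orbit.
By (2), the orbits in $Z_p$ are inseparable.
Conversely, let $y_1,\dotsc,y_l$ lie on inseparable orbits.
For each $m$, the orbits that pass within distance less than $1/m$ of every $y_j$ form a nonempty open set, so one of them lies in $O^\circ$.
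Its closure is some $Z_{p_m}$.
By Lemma~\ref{L:compact} the $p_m$ have an accumulation point $p$, and $Z_p$ contains every $y_j$.
\end{proof}

\section{Constructing Orbit Equivalences}\label{S:construct}

We build orbit equivalences of $O$ one face at a time.
The next proposition is the inductive step.

\begin{proposition}\label{P:extend}
Let $A$ and $A'$ be configurations of $n\geq1$ vectors.
Let $h\colon\partial O\to\partial O$ and $\gamma\colon(P,\partial P)\to(P',\partial P')$ be homeomorphisms such that
\begin{equation}\label{Eq:compatible}
   h(Z_p\cap\partial O)\ =\ Z'_{\gamma(p)}\cap\partial O\qquad\mbox{for all }\ p\in P\,.
\end{equation}
Then $h$ extends to a homeomorphism of $O$ with $h(Z_p)=Z'_{\gamma(p)}$ for all $p\in P$.
\end{proposition}

\begin{proof}
For $(p,u)$ in $E^{-1}(\partial O)=(\partial P\times C)\cup(P\times\partial C)$, set $\phi_p(u):=A'h(s_p(u))$.
By~\eqref{Eq:compatible}, we have $s'_{\gamma(p)}(\phi_p(u))=h(s_p(u))$.
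Hence $\phi_p$ is a homeomorphism $C\to C'$ for $p\in\partial P$ and a homeomorphism $\partial C\to\partial C'$ for $p\in P^\circ$.
Both $\phi_p(u)$ and $\phi_p^{-1}(u')=Ah^{-1}(s'_{\gamma(p)}(u'))$ are jointly continuous.
Taking limits shows that $\phi_p(\partial C)=\partial C'$ for all $p$.

It suffices to extend these maps to homeomorphisms $\phi_p\colon C\to C'$ for all $p\in P$, keeping them and their inverses jointly continuous.
Indeed, $(p,u)\mapsto(\gamma(p),\phi_p(u))$ is then a homeomorphism $P\times C\to P'\times C'$ that carries the fibers of $E$ onto those of $E'$.
By Corollary~\ref{C:limits}(1), $E$ and $E'$ are quotient maps, so it descends to the desired homeomorphism of $O$.

Suppose first that $C$ is a linear space, so that $\partial C$ is empty.
There is then a relation $\rho$ with positive coordinates.
It is interior in $\ker A$ to the recession cone of $P$, so every facet inequality of $P$ increases strictly along $\rho$.
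Thus
\begin{equation}\label{Eq:collar}
   \partial P\times[0,\infty)\ \ni\ (q,\tau)\ \longmapsto\ q+\tau\rho\ \in\ P
\end{equation}
is a homeomorphism.
Set $\phi_{q+\tau\rho}:=\phi_q$.

Otherwise $\partial C$ and $\partial C'$ are nonempty.
Choose $d\in C^\circ$ and $d'\in(C')^\circ$.
Then $(z,\tau)\mapsto z+\tau d$ is a homeomorphism $\partial C\times[0,\infty)\to C$, and likewise for $C'$.
For $p\in P$, define $\psi_p\colon C\to C'$ by $\psi_p(z+\tau d):=\phi_p(z)+\tau d'$.
For $q\in\partial P$, the homeomorphism $\chi_q:=\psi_q^{-1}\circ\phi_q$ of $C$ fixes $\partial C$ pointwise.

We extend the family $\chi_q$ over $P$ by Alexander's trick~\cite{Alexander}.
Fix $p_0\in P^\circ$ and let
\[
   \mu(p)\ :=\ \inf\{\lambda>0\mid p_0+(p-p_0)/\lambda\in P\}\,.
\]
This is a continuous function $P\to[0,1]$ which equals $1$ exactly on $\partial P$.
If $\mu(p)=0$, let $\chi_p$ be the identity.
If $\mu(p)>0$, set $q:=p_0+(p-p_0)/\mu(p)\in\partial P$ and $\sigma:=-\log\mu(p)$, and define
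\[
  \chi_p(z+\tau d)\ :=\
  \begin{cases} z+\tau d&\mbox{if }\tau\leq\sigma\,,\\
     \sigma d+\chi_q\bigl(z+(\tau-\sigma)d\bigr)&\mbox{if }\tau\geq\sigma\,.\end{cases}
\]
The two formulas agree when $\tau=\sigma$, so this is jointly continuous where $\mu>0$.
Near any point $(p,u)$ with $\mu(p)=0$ it is the identity.
The inverses are given by the same formulas with $\chi_q^{-1}$ in place of $\chi_q$.
Then $\phi_p:=\psi_p\circ\chi_p$ is the required extension.
\end{proof}

As a first consequence, the orbit space of the orthant determines its partition into orbits, for arbitrary weights.

\begin{corollary}\label{C:orbitspace}
Let $g$ be a support-preserving homeomorphism between the orbit spaces of $O$ for $A$ and for $A'$.
Then $g$ is induced by a homeomorphism of $O$.
\end{corollary}

\begin{proof}
We lift $g$ over the faces of $O$ in order of increasing dimension.
Each face is the orthant of a subconfiguration, so it suffices to extend a lift $h$ from $\partial O$ to $O$.
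By Corollary~\ref{C:limits}(3), the sets $Z_p$ are the maximal inseparable families of orbits.
Hence $g(Z_p)=Z'_{\gamma(p)}$ for a bijection $\gamma\colon P\to P'$, which is a homeomorphism by Corollary~\ref{C:limits}(2).
As $g$ preserves supports, Proposition~\ref{P:extend} applies.
\end{proof}

\begin{theorem}\label{Th:sufficient}
If two transverse configurations of $n$ vectors in $\RR^k$ have the same regular subdivisions, then their actions on $\RR^n$ are orbit equivalent.
\end{theorem}

\begin{proof}
It is enough to construct a support-preserving orbit equivalence $h$ of $O$, as this extends to $\RR^n$ by reflection in the coordinate hyperplanes.
The hypotheses pass to subconfigurations.
By induction over the faces of $O$, we may suppose that $h$ is given on $\partial O$, and we must extend it.

Let $p\in\partial P$.
Then $Z_p\subset\partial O$ consists of one orbit in $O_F$ for each cell $F$ of a regular subdivision $S\neq S(0)$.
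Its image $h(Z_p)$ consists of one orbit of $A'$ in each of these $O_F$.
Since $S$ is regular for $A'$ and $A'$ is transverse, the restriction map
\[
   \RR^n\ \longrightarrow\ \prod_{F\in S}(R'_F)^*
\]
is surjective.
These orbits therefore have the form $Y'_F(w')$ for a single $w'$, and so $h(Z_p)=Z'_{\gamma(p)}$ for a unique $\gamma(p)\in\partial P'$.
The same argument applies to $h^{-1}$, so $\gamma\colon\partial P\to\partial P'$ is a bijection.
It is a homeomorphism, because convergence $p_m\to p$ means that each point of $Z_p$ is a limit of points of $Z_{p_m}$.

The subdivision $S(0)$ is common to $A$ and $A'$, so $C$ and $C'$ are both pointed or both equal to $\RR^k$.
In the first case $P$ and $P'$ are polytopes of the same dimension, and we extend $\gamma$ radially.
In the second we extend it using the product structure~\eqref{Eq:collar}.

It remains to check~\eqref{Eq:compatible} for $p\in P^\circ$.
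By hyperbolicity, every face $F\neq[n]$ has $R_F=R'_F=0$, so $O_F$ is a single orbit for both actions.
Both $Z_p\cap\partial O$ and $Z'_{\gamma(p)}\cap\partial O$ equal the union of these $O_F$, which $h$ preserves.
Proposition~\ref{P:extend} now extends $h$, and the extension carries each orbit $Z_p\cap O^\circ$ onto the orbit $Z'_{\gamma(p)}\cap O^\circ$.
\end{proof}

\section{Topological Invariants of Hyperbolic Actions}\label{S:invariants}

Throughout this section $k\geq3$ and all configurations are hyperbolic.
An orbit equivalence of $\RR^n$ need not preserve the coordinate hyperplanes, so we work with the coordinate axes.

\subsection{Recovering the subdivisions}
An orbit with support $F$ is a submanifold of dimension $\min\{|F|,k\}$.
The one-dimensional orbits are thus the open half-axes.
Two of them are opposite exactly when no two-dimensional orbit has both in its closure.
It follows that an orbit equivalence permutes the coordinate axes.
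After relabeling the weights and changing the signs of some coordinates, it maps each half-axis to itself.
We then call it \emph{normalized}.

\begin{lemma}\label{L:vertices}
Suppose that the cones $C_F$ for $F\in\calF$ are pointed and distinct.
Then $\calF$ is coherent if and only if $\{V(F)\mid F\in\calF\}$ is coherent.
\end{lemma}

\begin{proof}
Suppose that one of the two families lies in $S(v)$, with witnesses $t_F$.
Let $j\in F\smallsetminus V(F)$.
By~\eqref{Eq:unique}, $a_j\cdot t_G<a_j\cdot t_F\leq v_j$ for every other $G\in\calF$.
Thus $j\notin V(G)$, and $j\notin G\smallsetminus V(G)$ as that would give the opposite inequality.
We pass from one family to the other, keeping the witnesses, by raising each such $v_j$ above $a_j\cdot t_F$ or by lowering it to $a_j\cdot t_F$.
\end{proof}

\begin{theorem}\label{Th:necessary}
If there is a normalized orbit equivalence $h$ from $A$ to $A'$, then $A$ and $A'$ have the same regular subdivisions.
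\end{theorem}

\begin{proof}
The closure of $Y_F(w)$ is the union of the orbits $Y_G(w)$ over the faces $G$ of $A|_F$.
Hence the closure of an orbit with support $F$ contains half of the $i$th axis if and only if $i\in V(F)$.
If $h$ maps this orbit to one with support $F'$, then $V'(F')=V(F)$.

Let $\calF$ be coherent for $A$, with at least two members.
Its cones have disjoint relative interiors, so they are pointed and distinct.
The orbits $Y_F(0)$ for $F\in\calF$ are inseparable in $O$, and hence in $\RR^n$.
Inseparability is preserved by $h$ and by the equivariant map $\RR^n\to O$ that takes absolute values.
By Corollary~\ref{C:limits}(3), the supports $F'$ of the orbits $h(Y_F(0))$ form a coherent family for $A'$.
They are distinct, as the sets $V'(F')=V(F)$ are, so their cones are pointed and distinct.
By Lemma~\ref{L:vertices},
\begin{equation}\label{Eq:Vcoherent}
   \{V(F)\mid F\in\calF\}\ \mbox{ is coherent for }A'\,.
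\end{equation}

Let $\xi$ be a circuit of $A$ with support $G$, so that $|G|=k+1$.
For $i\in G$, the set $G\smallsetminus\{i\}$ is a cell for heights $v$ on $A|_G$ if and only if $\xi_i(\xi\cdot v)>0$.
For $i\neq j$, the pair $G\smallsetminus\{i\}$, $G\smallsetminus\{j\}$ is therefore coherent if and only if $\xi_i\xi_j>0$.
Both members of this pair satisfy $V(F)=F$.
Applying~\eqref{Eq:Vcoherent} to such pairs, for $h$ and for $h^{-1}$, shows that the circuits of $A$ and $A'$ have the same sign patterns.

These patterns determine which cones $C_F$ are pointed, and they determine the sets $V(F)$.
Thus $V=V'$.
By~\eqref{Eq:Vcoherent} and Lemma~\ref{L:vertices} for $A'$, the family $\calF$ is coherent for $A'$.
The converse follows by symmetry.
\end{proof}

\subsection{Topological moduli}
When the spaces $R_F$ for a coherent family are dependent, the inseparable tuples of orbits satisfy linear equations.
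The coefficients of these equations may be topological invariants.

\begin{theorem}\label{Th:moduli}
For every $k\geq3$, the hyperbolic diagonal actions of $\RR^k$ on $\RR^{k+5}$ fall into uncountably many orbit equivalence classes.
\end{theorem}

\begin{proof}
First let $k=3$.
For $\alpha>0$, consider the combinatorial cube
\[
   \{(x,y,z)\in\RR^3\mid 0\leq x\leq1,\ \ 0\leq y\leq 1,\ \ 0\leq z\leq1+\alpha x\}\,.
\]
Number its bottom vertices $1,\dotsc,4$ in the order $(x,y)=(0,0),(1,0),(1,1),(0,1)$.
Let vertex $i+4$ be above vertex $i$, at height $\eta_i$, so that $\eta=(1,1+\alpha,1+\alpha,1)$.
Move the origin to a generic interior point, and let $A_\alpha$ be the resulting list of vertices.
No three vertices are collinear, so $A_\alpha$ is hyperbolic.

The six facets $F_1,\dotsc,F_6$ are cells of $S(1,\dotsc,1)$, and each $R_{F_j}$ is spanned by one relation $\xi_j$.
Let $e_1,\dotsc,e_8$ be the standard basis of $\RR^8$, and set $\delta_i:=(e_{i+4}-e_i)/\eta_i$ and $\delta_5:=\delta_1$.
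We may take
\[
  \xi_j=\delta_j-\delta_{j+1}\ \ (j\leq4)\,,\qquad \xi_5=e_5-e_6+e_7-e_8\,,\qquad \xi_6=e_1-e_2+e_3-e_4\,.
\]
Identify the orbit space of $O_{F_j}$ with $\RR$ by $Y_{F_j}(w)\mapsto\xi_j\cdot w$.
By Corollary~\ref{C:limits}(3), the inseparable sextuples of orbits form the image of $w\mapsto(\xi_1\cdot w,\dotsc,\xi_6\cdot w)$.
As $\xi_1,\xi_2,\xi_3,\xi_6$ are independent, this image is
\[
  W_\alpha\ =\ \{y\in\RR^6\mid y_1+y_2+y_3+y_4=0\,,\ \ y_5-y_6=y_1-\alpha y_2+y_3\}\,.
\]

Let $h$ be a normalized orbit equivalence from $A_\alpha$ to $A_\beta$.
We have $V(F_j)=F_j$, and $C_{F_j}$ contains no other weights.
The orbits in $O_{F_j}$ are therefore exactly those whose closures contain the positive half-axes indexed by $F_j$ and no others.
Hence $h$ preserves $O_{F_j}$ and induces a homeomorphism $g_j$ of $\RR$, and $g_1\times\dotsb\times g_6$ maps $W_\alpha$ to $W_\beta$.

The first equation gives
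\[
   g_1(y_1)+g_2(y_2)+g_3(y_3)\ =\ -g_4(-y_1-y_2-y_3)\,.
\]
This is Pexider's equation, so $g_j(y)=cy+c_j$ for $j\leq3$, with a common slope $c\neq0$.
Now take $y_3=y_5=y_6=0$ and $y_1=\alpha y_2$.
The second equation of $W_\beta$ says that $c(\alpha-\beta)y_2$ is independent of $y_2$.
Thus $\alpha=\beta$.

If equivalences from $A_\alpha$ to $A_\beta$ and to $A_{\tilde\beta}$ induce the same permutation of the axes, then they yield a normalized equivalence from $A_\beta$ to $A_{\tilde\beta}$.
Each class thus contains at most $n!$ of the $A_\alpha$.

For $k>3$, use the lifts of Example~\ref{Ex:lift} and the cells $F_j\cup N$.
The space $W_\alpha$ is unchanged.
The circuit on $F_j\cup N$ has at least two entries of each sign, so $V(F_j\cup N)=F_j\cup N$.
Projecting to $\RR^3$ shows that its cone contains no other weights.
The same argument applies.
\end{proof}

\section{Structural Stability}\label{S:stability}

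We now study how transversality behaves under perturbation.
To a family $\calF$ of subsets of $[n]$, associate the linear system
\begin{equation}\label{Eq:system}
   a_i\cdot t_F\ =\ v_i\qquad\mbox{for }\ i\in F\in\calF\,,
\end{equation}
in unknowns $v\in\RR^n$ and $t_F\in\RR^k$.
A \emph{dependency} among these equations is a tuple $(\omega_F)$ with $\omega_F\in R_F$ and $\sum\omega_F=0$.
They are thus independent if and only if $\sum_{F\in\calF}R_F$ is direct.

\begin{lemma}\label{L:open}
If $A$ is transverse, then every configuration near $A$ is transverse and has the same regular subdivisions as $A$.
\end{lemma}

\begin{proof}
Nearby configurations are hyperbolic and their circuits have the same sign patterns.
If $\calF$ is coherent for $A$, then the equations~\eqref{Eq:system} are independent.
They remain so nearby, and any solution may be continued.
The other conditions on the witnesses are strict inequalities, so $\calF$ remains coherent.
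It therefore suffices to show that no new coherent families appear.

We use induction on $n$.
When $n\leq k$, all families are coherent.
Let $n>k$, let $A_m\to A$, and suppose that $T$ is a regular subdivision of every $A_m$.
Let $F_1,\dotsc,F_l$ be the cells of $T$ having at least $k$ elements.
The other cells are faces of these, and faces are determined by the signs of circuits.
Thus we need only show that $\{F_1,\dotsc,F_l\}$ is coherent for $A$, and we may assume that $l\geq2$.

Choose heights $v_m$ inducing $T$ on $A_m$, with witnesses $t_{m,j}$ for $F_j$.
After translating and scaling, $t_{m,1}=0$ and $|v_m|=1$.
Pass to a subsequence with $v_m\to v$.
Each $F_j$ spans $\RR^k$, so $t_{m,j}$ converges to some $t_j$, which witnesses a cell $G_j\supset F_j$ of the subdivision $S(v)$ of $A$.
No $G_j$ is $[n]$, since $v$ is nonzero and vanishes on the spanning set $F_1$.

For each $G\in\{G_1,\dotsc,G_l\}$, the family $\{F_j\mid G_j=G\}$ is coherent for $A_m|_G$.
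By induction it is coherent for $A|_G$, say with heights $v^G\in\RR^G$ and witnesses $\tau_j$.
Since $A$ is transverse, there is one $\tilde v\in\RR^n$ such that $\tilde v|_G-v^G$ is orthogonal to $R_G$ for each $G$.
After translating the $\tau_j$, we may assume that $v^G=\tilde v|_G$.
For small $\epsilon>0$, the point $t_j+\epsilon\tau_j$ then witnesses $F_j$ for the heights $v+\epsilon\tilde v$.
\end{proof}

The next lemma is a form of Whiteley's theorem on liftings of generic pictures in scene analysis~\cite{Whiteley}.
We give a direct proof.

\begin{lemma}\label{L:dense}
Transverse configurations are dense.
\end{lemma}

\begin{proof}
The hyperbolic configurations $A$ at which each of the finitely many systems~\eqref{Eq:system} attains its largest rank are dense.
Let $\calF$ be coherent for such an $A$, with heights $v$ and witnesses $t_F$, and let $(\omega_F)$ be a dependency.

The rank is constant near $A$, so the solution extends differentiably along any line through $A$.
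For any $\dot a_1,\dotsc,\dot a_n\in\RR^k$ there are thus $\dot t_F$ and $\dot v$ with
\[
   \dot a_i\cdot t_F+a_i\cdot\dot t_F\ =\ \dot v_i\qquad\mbox{for }\ i\in F\in\calF\,.
\]
Multiplying by $\omega_{F,i}$ and summing gives $\sum_i\dot a_i\cdot\sum_F\omega_{F,i}t_F=0$.
As the $\dot a_i$ are arbitrary, $\sum_F\omega_{F,i}t_F=0$ for every $i$.

This says that $(\lambda(t_F)\omega_F)$ is again a dependency for every linear form $\lambda$ on $\RR^k$.
By iteration, the same holds for every polynomial $\lambda$.
The points $t_F$ are distinct, so we may choose $\lambda$ to vanish at all but any one of them.
Hence every $\omega_F$ is zero.
\end{proof}

We topologize the linear actions of $\RR^k$ on $\RR^n$ as $k$-tuples of commuting matrices.
We can now prove our main result.

\begin{theorem}\label{Th:main}
Let $k\geq2$, and consider diagonal actions of $\RR^k$ on $\RR^n$.
\begin{enumerate}
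\item An action is structurally stable if and only if it is transverse.
\item The structurally stable actions are open and dense among diagonal actions, and they form finitely many orbit equivalence classes.
\item For $k\geq3$, two structurally stable actions are orbit equivalent if and only if, after relabeling, their weights have the same regular subdivisions.
\item Every hyperbolic action is structurally stable if and only if $k=2$ or $n\leq k+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be transverse.
Its weights are distinct, so some infinitesimal generator of the action has simple real spectrum.
Every nearby commuting tuple is therefore linearly conjugate to a diagonal action with weights near $A$.
By Lemma~\ref{L:open} and Theorem~\ref{Th:sufficient}, $A$ is structurally stable.

Conversely, let $A$ be structurally stable.
By Lemma~\ref{L:dense}, it is orbit equivalent to a transverse action $A'$, which has only finitely many orbits of dimension less than $\min\{k,n\}$.
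If $R_F\neq0$ with $|F|\leq k$, then $O_F$ would contain infinitely many orbits of $A$ of dimension less than $|F|$.
Thus $A$ is hyperbolic.
When $k=2$, it is transverse by Proposition~\ref{P:range}.

When $k\geq3$, Theorem~\ref{Th:necessary} lets us assume that $A$ and $A'$ have the same regular subdivisions.
By Theorem~\ref{Th:secondary}, this identifies the face posets of $P$ and $P'$.
These polyhedra contain no lines, so corresponding faces have equal dimensions.
For every regular subdivision $S$, we obtain
\[
   \dim\sum_{F\in S}R_F\ =\ \dim\sum_{F\in S}R'_F\ =\ \sum_{F\in S}\dim R'_F\ =\ \sum_{F\in S}\dim R_F\,.
\]
The last equality holds because $R_F$ and $R'_F$ both have dimension $\max\{|F|-k,0\}$.
Thus $A$ is transverse, which proves (1).

There are finitely many possibilities for the set of regular subdivisions, so (2) follows from Lemmas~\ref{L:open} and~\ref{L:dense} and Theorem~\ref{Th:sufficient}.
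Statement (3) combines Theorems~\ref{Th:sufficient} and~\ref{Th:necessary}, and (4) is Proposition~\ref{P:range}.
\end{proof}

In particular, the action of $\RR^3$ on $\RR^6$ in Example~\ref{Ex:prism} is hyperbolic and not structurally stable.
No such diagonal action exists with smaller $k$ or smaller $n$.

\begin{remark}\label{R:complex}
Let $k\geq3$.
Suppose that a semisimple linear action has at least $k-1$ irreducible summands, two of which have nonreal weights.
If the real and imaginary parts of all weights are perturbed to be rational, then each orbit is closed in the set of points having its support, and so is locally closed.
Perturb them instead to be generic, and choose $k-1$ summands that include two nonreal ones.
A line in $\RR^k$ preserves the norms on these summands and acts on their phases by an irrational linear flow.
The orbits with this support are not locally closed.
The two perturbations are inequivalent, so the action is not structurally stable.\hfill$\diamond$
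\end{remark}

\end{document}
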